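\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\les}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Quadratic derivative Schr\"odinger equations]
{Quadratic derivative Schr\"odinger equations in the plane:
a proof by weighted $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bejenaru's theorem that Schr\"odinger equations
with a quadratic derivative nonlinearity in $2+1$ dimensions are locally
well-posed for small data in $\D H^s$, $s>s_c+1$. The nonlinearity is
measured in an $L^2$ space whose weight is read off from the low frequency
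factor. One product estimate then covers all the interactions. We obtain
uniqueness in the whole of $C([0,T];H^s)$.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
iu_t-\Delta u=P(u,\bar u,\nabla u,\nabla\bar u),& t\in\R,\ x\in\R^2,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $P$ is a homogeneous quadratic polynomial involving derivatives. The
scaling exponent is $s_c=1$ if some monomial of $P$ has a derivative on both
factors, and $s_c=0$ otherwise. We write $P=B(u,u)$, where $B(u,v)$ is a
linear combination of the products
\[
\partial^\alpha u^{\pm}\,\partial^\beta v^{\pm},\qquad
|\alpha|,|\beta|\le1,\quad|\alpha|+|\beta|\le s_c+1,\qquad
u^+=u,\quad u^-=\bar u .
\]

Kenig, Ponce and Vega \cite{KPV1,KPV2} solved such equations for smooth data
with polynomial decay, using local smoothing to recover the derivative. The
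role of decay is explained by Mizohata's work \cite{Mi}: for
$iu_t-\Delta u=b(x)\cdot\nabla u$ to be well-posed in $L^2$, the integrals of
$\operatorname{Re}b$ along line segments must be bounded.

Bejenaru \cite{Be1} reached every $s>s_c$ for small decaying data with some
angular regularity. In \cite{Be2} he dropped the angular hypothesis and
proved small data well-posedness for $s>s_c+1$, in a space $\D H^s$ which
asks only for summability along lines. This is the theorem we reprove. The
argument in \cite{Be2} iterates in a space $\D Z^{s,5}$ assembled from two
Bourgain norms and a wave packet norm. It depends on the linear theory of
\cite{Be1} and on a case analysis of modulations, angles, conjugates and
intersections of tubes. Bejenaru and Tataru \cite{BT} extended the result to
large data and to higher dimensions, with wave packet versions of the spaces
$U^2$ and $V^2$. The local energy method of Marzuola, Metcalfe and Tataru
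\cite{MMT} is more elementary and applies to quasilinear equations. However,
it needs more derivatives and summability over all cubes, so it does not
give the theorem of \cite{Be2}.

In section \ref{spaces} we define a space $\D N^s$ for the inhomogeneity,
using only weighted $L^2$ norms of Littlewood--Paley pieces. With
$L=i\partial_t-\Delta$, the solution space $\D E^s$ consists of those $u$
with $u(0)\in\D H^s$ and $Lu\in\D N^s$. We assume $s>s_c+1$ throughout. The
linear estimate is as follows.

\begin{theorem}\label{lin}
Let $Lu=F$, $u(0)=u_0$ and $\eta=\eta(t)\in C_c^\infty(\R)$. Then
\[
\|\eta u\|_{\D E^s}+\|\eta u\|_{C(\R;\D H^s)}
\les\|u_0\|_{\D H^s}+\|F\|_{\D N^s}.
\]
\end{theorem}

It is matched by a bilinear estimate.

\begin{theorem}\label{bil}
If $u,v$ are supported in a fixed bounded time interval, then
\[
\|B(u,v)\|_{\D N^s}\les\|u\|_{\D E^s}\|v\|_{\D E^s}.
\]
\end{theorem}

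From these we deduce the main theorem of \cite{Be2}, with a larger
uniqueness class.

\begin{theorem}\label{main}
Let $s>s_c+1$ and $T>0$. There is $\delta>0$ such that, whenever
$\|u_0\|_{\D H^s}<\delta$, problem \eqref{eq} has a solution
$u\in C([0,T];\D H^s)\cap\D Z^{s,5}$. The map $u_0\mapsto u$ is Lipschitz
into both spaces, and $u$ is the only solution in $C([0,T];H^s)$.
\end{theorem}

As usual, a function on $[0,T]\times\R^2$ belongs to $\D Z^{s,5}$ if it has
an extension that does.

The idea of the proof is the following. Let $u,v$ have frequencies
$\mu\le\la$, and let $a(y)$ be the size of $u$ on the disc of radius $\mu$
about $y$. The decay hypothesis says exactly that $a$ has bounded line
integrals. Hence local smoothing holds for $v$ in $L^2(a)$, and
inhomogeneous terms may be placed in $L^2(a^{-1})$. On each disc the
classical bilinear $L^2$ estimate bounds $uv$ by $a(y)$ times the local size
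of $v$, and multiplication by $a$ takes $L^2(a)$ to $L^2(a^{-1})$. Only
$|uv|$ is ever estimated. So conjugates and the modulation of the output
play no part, and we need no angular decomposition, no geometry of
intersecting tubes and no $U^2$--$V^2$ duality.

Sections \ref{spaces}--\ref{bilinear} construct the solution and prove
Lipschitz dependence. Section \ref{unique} proves uniqueness, and is the
only place where we quote anything beyond basic Fourier analysis, namely the
Strichartz estimate and the Christ--Kiselev lemma. The space $\D Z^{s,5}$ is
not used in any of this. Since it occurs in the original statement, we check
in section \ref{Z} that the solution belongs to it.

Several ingredients are borrowed. The decay norm, the unit scale wave
packets and the modulation threshold $\la/\mu$ come from \cite{Be2}.
Measuring the nonlinearity in a dual local smoothing norm goes back to
\cite{KPV1}. The closest scheme to ours is that of \cite{MMT}, from which we
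also take band-limited spatial cutoffs; there the low frequency factor is
estimated by Bernstein's inequality, which costs one derivative too many for
us. Proposition \ref{smooth} is an estimate of Mizohata--Takeuchi type, see
\cite{BRV,CIW}. Such estimates fail for general weights \cite{Ca}, but our
weights vary slowly across a wave packet, so the familiar orthogonality
argument applies. We carry it out with the short-time Fourier transform, in
the spirit of \cite{KKI}. Proposition \ref{mod} is a form of the embedding
$V^2\subset\dot B^{1/2}_{2,\infty}$ used in \cite{BT}, and the logarithmic
summation over modulations resembles the interpolation in \cite{HHK}. Lemma
\ref{bourgain} is due to Bourgain \cite{Bo}.

Our argument is perturbative. We leave open whether it can be adapted to the
large data theorem of \cite{BT}.

\section{Definition of the spaces}\label{spaces}

The letters $\la,\mu,\nu,\sigma$ denote numbers in $\{1,2,4,\dots\}$, and
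$J$ denotes a bounded time interval containing $0$. Implicit constants may
depend on $s,P,T,J$ and on fixed cutoff functions. Let $U(t)=e^{-it\Delta}$,
with symbol $e^{it\xi^2}$.

Fix a smooth even function $\varphi:\R\to[0,1]$, equal to $1$ on $[-1,1]$
and supported in $[-2,2]$. Put $\varphi_1=\varphi$ and
$\varphi_\la(r)=\varphi(r/\la)-\varphi(2r/\la)$ for $\la\ge2$. The
multipliers $S_\la$ and $M_\sigma$ have symbols $\varphi_\la(|\xi|)$ and
$\varphi_\sigma(\tau-\xi^2)$. We write $u_\la=S_\la u$, and
$S_{\le\la},M_{\le\sigma}$ for the partial sums. A function has
\emph{frequency $\la$} if $\jb\xi\approx\la$ on its Fourier support, and
\emph{modulation $\les\sigma$} if $|\tau-\xi^2|\les\sigma$ there.

\subsection{Weights}
A function $w:\R^2\to(0,\infty)$ is \emph{$\la$-admissible} if
\[
w(x)\le(1+|x-y|)^3w(y)\qquad\text{for all }x,y,
\]
and its mean over every segment of length $\la$ is at most $1$. Then
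$w\le8\la$, and
\begin{equation}\label{miz}
\int_Jw(x-2t\xi)\,dt\les1\qquad\text{if }\jb\xi\approx\la .
\end{equation}
For $|\xi|\ge1$ this follows by covering the path with $O(1)$ segments of
length $\la$, and for $|\xi|<1$ from $w\les\la\approx1$. Define
\[
\|F\|_{N_\la}=\inf\big\{\|w^{-1/2}F\|_{L^2(\R\times\R^2)}:\
w\text{ is $\la$-admissible}\big\}.
\]
This is a norm. Indeed, if $\theta_j=\|w_j^{-1/2}F_j\|_{L^2}$, then
$w=(\theta_1w_1+\theta_2w_2)/(\theta_1+\theta_2)$ is admissible, and
$\|w^{-1/2}(F_1+F_2)\|_{L^2}\le\theta_1+\theta_2$ by Cauchy--Schwarz. The
norm is translation invariant and increasing in $|F|$, and comparable values
of $\la$ give comparable norms. Since $w=1$ is admissible,
\begin{equation}\label{NL2}
\la^{-1/2}\|F\|_{L^2}\les\|F\|_{N_\la}\le\|F\|_{L^2}.
\end{equation}

\subsection{Decay}
Tile $\R^2$ by squares $Q$ of side $\la$ with centers $y_Q\in\la\Z^2$. For
numbers $c_Q\ge0$ set
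\[
|c_Q|_\la=\sup_\ell\sum_{Q\cap\ell\ne\emptyset}c_Q
+\Big(\sum_Qc_Q^2\Big)^{1/2},
\]
where $\ell$ runs over all lines. The data space of \cite{Be2} is given by
\[
\|f\|_{\D H^s}^2=\sum_\la\la^{2s}\big|\,\|f_\la\|_{L^2(Q)}\big|_\la^2 .
\]
(There the distance from $\ell$ to $0$ is a multiple of $\la$. This gives an
equivalent norm, because every square meeting a given line meets one of
$O(1)$ such lines parallel to it.)

We use a smooth form of this norm. Let $\psi\ge0$ be a nonzero Schwartz
function with $\hat\psi$ supported in the unit disc, and put
\[
\chi=\psi*(1+|\cdot|)^{-3},\qquad\chi_{\la,y}(x)=\chi((x-y)/\la).
\]
Then
\begin{equation}\label{chi}
\chi(x)\approx\jb x^{-3},\qquad\chi(x)\le(1+|h|)^3\chi(x+h),\qquad
\operatorname{supp}\widehat{\chi_{\la,y}}\subset\{|\xi|\le\la^{-1}\}.
\end{equation}
For a function $a\ge0$ on $\R^2$, and for $X=L^2(\R^2)$, $L^2(\R^3)$ or
$N_\nu$, set
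\[
[a]_\la=\la^{-1}\Big(\sup_\ell\int_\ell a+\|a\|_{L^2}\Big),\qquad
\|f\|_{\D_\la X}=\big[\,y\mapsto\|\chi_{\la,y}f\|_X\big]_\la .
\]
If $a(y)\approx a(y')$ for $|y-y'|\les\la$, then
$[a]_\la\approx|a(y_Q)|_\la$. Moreover
\[
\|f\|_{L^2(Q)}\les\|\chi_{\la,y_Q}f\|_{L^2}
\les\sum_{j\in\Z^2}\jb j^{-3}\|f\|_{L^2(Q+\la j)},
\]
and $|\cdot|_\la$ is invariant under lattice translations. Hence
$\|f\|_{\D_\la L^2}\approx\big|\,\|f\|_{L^2(Q)}\big|_\la$. For $\nu\les\la$
we have $\chi_{\nu,y}\les\chi_{\la,y}\les(\la/\nu)^3\chi_{\nu,y}$, so
\begin{equation}\label{scale}
\|f\|_{\D_\nu X}\les\frac\la\nu\|f\|_{\D_\la X},\qquad
\|f\|_{\D_\la X}\les\frac{\la^2}{\nu^2}\|f\|_{\D_\nu X}.
\end{equation}

By a \emph{$\la$-cutoff} $\rho$ we mean one of the functions $\chi_{\la,y}$,
or the constant $1$. Two facts let us move multipliers past $\rho$. First,
\eqref{chi} and Minkowski's inequality give
\begin{equation}\label{conv}
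\|\rho\,(K*_xf)\|_X\le\|(1+|x|)^3K\|_{L^1}\|\rho f\|_X .
\end{equation}
Thus $S_\nu$ and $S_{\le\nu}$ are bounded in these norms, and a derivative
of a function supported in $|\xi|\les\nu$ costs a factor $\nu$. Second,
\begin{equation}\label{mult}
|\partial_\xi^\alpha m(\tau,\xi)|\les\la^{|\alpha|}\ \ (|\alpha|\le3)
\quad\Longrightarrow\quad\|\rho\,m(D)f\|_{L^2}\les\|\rho f\|_{L^2}.
\end{equation}
To see this, rescale and translate to $\la=1$, $y=0$. For each $\tau$,
multiplication by $m$ is bounded on $H^3_\xi$, hence on $H^{-3}_\xi$, and
\eqref{mult} follows from Plancherel's theorem.

\subsection{The iteration spaces}
For $u\in C(\R;L^2)$ with $Lu\in L^2(\R^3)$ put
\[
\|u\|_{\la,\rho}=\|\rho u(0)\|_{L^2}+\|\rho Lu\|_{N_\la},\qquad
\|u\|_{\D E_\la}=\big[\,y\mapsto\|u\|_{\la,\chi_{\la,y}}\big]_\la .
\]
Finally,
\[
\|F\|_{\D N^s}^2=\sum_\la\la^{2s}\|F_\la\|_{\D_\la N_\la}^2,\qquad
\|u\|_{\D E^s}^2=\sum_\la\la^{2s}\|u_\la\|_{\D E_\la}^2 .
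\]
These spaces are complete by \eqref{NL2} and Fatou's lemma, and
\begin{equation}\label{EN}
\|u\|_{\D E^s}\approx\|u(0)\|_{\D H^s}+\|Lu\|_{\D N^s}.
\end{equation}

\section{Linear estimates and the fixed point argument}\label{linear}

\subsection{Basic estimates}
Fix $\phi\in C_c^\infty(\R^2)$ equal to $1$ on a large disc about the
origin. For $\xi\in\R^2$ write
\[
f^\xi=\phi(D-\xi)f,\qquad u^*(x,\xi)=\sup_{t\in J}|u^\xi(t,x-2t\xi)|.
\]

\begin{proposition}\label{smooth}
Let $u$ have frequency $\la$, let $\rho$ be a $\la$-cutoff and let $w$ be
$\la$-admissible. Then
\[
\|\rho u^*\|_{L^2_{x,\xi}}+\|\rho u\|_{L^\infty(J;L^2)}
+\|w^{1/2}\rho u\|_{L^2(J\times\R^2)}\les\|u\|_{\la,\rho}.
\]
\end{proposition}

\begin{proof}
Since $f^\xi(x)=\int e^{i(x-y)\cdot\xi}\check\phi(x-y)f(y)\,dy$,
Plancherel's theorem in $\xi$ gives
$\int|f^\xi|^2d\xi=(2\pi)^2|\check\phi|^2*|f|^2$. Therefore
\begin{equation}\label{planch}
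\iint\gamma(x)|f^\xi(x)|^2\,dx\,d\xi\approx\int\gamma|f|^2\,dx
\end{equation}
for every positive $\gamma$ with $\gamma(x)\le(1+|x-y|)^9\gamma(y)$. This
includes $\rho^2$ and $\rho^2w^{\pm1}$. Only $\jb\xi\approx\la$ occurs
below, and for such $\xi$ we have $\rho(x-2t\xi)\approx\rho(x)$ when
$t\in J$.

On functions of the form $f^\xi$ we have $U(t)=U(t)\tilde\phi(D-\xi)$, where
$\tilde\phi\in C_c^\infty$ equals $1$ on the support of $\phi$. For bounded
$t$ the kernel of this operator has modulus
\[
(2\pi)^{-2}\Big|\int e^{i(x+2t\xi)\cdot\zeta+it\zeta^2}
\tilde\phi(\zeta)\,d\zeta\Big|\les k(x+2t\xi),\qquad k(x):=\jb x^{-6}.
\]
With $F=Lu$, Duhamel's formula now gives
\[
u^*\les k*_xG,\qquad
G(x,\xi)=|u^\xi(0,x)|+\int_J|F^\xi(t,x-2t\xi)|\,dt .
\]
For any admissible $w_1$, Cauchy--Schwarz and \eqref{miz} yield
\[
\rho(x)^2G(x,\xi)^2\les|\rho u^\xi(0,x)|^2
+\int_J\big(w_1^{-1}\rho^2|F^\xi|^2\big)(t,x-2t\xi)\,dt .
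\]
Integrate in $x$ and $\xi$, use \eqref{planch} and \eqref{conv}, and take
the infimum over $w_1$. This bounds $\rho u^*$. Next, \eqref{planch} gives
for $t\in J$
\[
\int w\rho^2|u(t)|^2\,dx\les
\iint w(x-2t\xi)\,\rho(x)^2u^*(x,\xi)^2\,dx\,d\xi .
\]
The choice $w=1$ gives the second bound. Integrating in $t$ and using
\eqref{miz} gives the third.
\end{proof}

\begin{proposition}\label{mod}
Let $u$ have frequency $\la$ and be supported in $J\times\R^2$, and let
$\rho$ be a $\la$-cutoff. Then
\[
\sigma^{1/2}\|\rho M_\sigma u\|_{L^2}
\les\min\{1,(\la/\sigma)^{1/2}\}\,\|u\|_{\la,\rho}.
\]
\end{proposition}

\begin{proof}
All symbols in this proof are cut off smoothly to $|\xi|\les\la$. The case
$\sigma=1$ follows from \eqref{mult} and Proposition \ref{smooth}. Let
$\sigma\ge2$, $h=1/\sigma$, $F=Lu$ and
\[
d(t)=u(t+h)-U(h)u(t)=-i\int_0^hU(h-t')F(t+t')\,dt' .
\]
Apply Proposition \ref{smooth} on $[0,1]$, with zero data and inhomogeneity
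$1_{[0,h]}F(t+\cdot)$. For every admissible $w$ it gives
\[
\|\rho d(t)\|_{L^2_x}^2\les\int_t^{t+h}\|w^{-1/2}\rho F(t')\|_{L^2_x}^2\,dt'.
\]
Integrating in $t$ we find
$\|\rho d\|_{L^2}\les\sigma^{-1/2}\|\rho F\|_{N_\la}$. Also
$\|\rho F\|_{L^2}\les\la^{1/2}\|\rho F\|_{N_\la}$ by \eqref{NL2}. Now
\[
\widehat{M_\sigma u}
=\frac{\varphi_\sigma(\tau-\xi^2)}{e^{ih\tau}-e^{ih\xi^2}}\,\hat d
=\frac{\sigma\varphi_\sigma(\tau-\xi^2)}{\xi^2-\tau}\,\sigma^{-1}\hat F .
\]
Both fractions satisfy the hypothesis of \eqref{mult}, because
$\frac12\le h|\tau-\xi^2|\le2$ on their support. The two bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}
Choose $J\supset\operatorname{supp}\eta$. We have
$L(\eta u)=\eta F+i\eta'u$. So Proposition \ref{smooth}, \eqref{NL2} and the
equation give
\[
\|\eta u_\la\|_{\la,\rho}+\|\rho\eta u_\la\|_{L^\infty L^2}
+\la^{-2}\|\rho\,\partial_t(\eta u_\la)\|_{L^2}\les\|u_\la\|_{\la,\rho}.
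\]
Take $\rho=\chi_{\la,y}$, apply $[\,\cdot\,]_\la$ and sum in $\la$. The
first two terms give the stated bounds. The third shows that each
$\eta u_\la$ is continuous in time with values in $\D_\la L^2$. The series
$\sum\eta u_\la$ converges in $\D H^s$ uniformly in time, so its sum is
continuous. \qed

\subsection{Existence and Lipschitz dependence}\label{fixed}
Here we assume Theorem \ref{bil}, which is proved in the next section. Fix
a real $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[0,T]$, and consider
\begin{equation}\label{trunc}
Lu=B(\eta u,\eta u),\qquad u(0)=u_0 .
\end{equation}
Let $\Phi(u)$ solve $L\Phi(u)=B(\eta u,\eta u)$ with data $u_0$. By
\eqref{EN} and Theorems \ref{lin} and \ref{bil}, in the norm of $\D E^s$,
\[
\|\Phi(u)\|\le C\|u_0\|_{\D H^s}+C\|u\|^2,\qquad
\|\Phi(u)-\Phi(v)\|\le C(\|u\|+\|v\|)\|u-v\|.
\]
For small $\delta$, $\Phi$ is a contraction of the ball of radius
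$2C\delta\le1$. Its fixed point solves \eqref{eq} on $[0,T]$. The same
estimates show that the fixed points $u,v$ with data $u_0,v_0$ satisfy
\begin{equation}\label{lip}
\|u-v\|_{C([0,T];\D H^s)}\les\|u-v\|_{\D E^s}\les\|u_0-v_0\|_{\D H^s}.
\end{equation}

\section{Bilinear estimates}\label{bilinear}

\subsection{Basic estimate}
We include the standard proof of the following lemma.

\begin{lemma}\label{bourgain}
Let $f,g\in L^2(\R^3)$ have frequencies $\mu\le\la$ and modulations
$\les\sigma'$ and $\les\sigma$, respectively. Then
$\|fg\|_{L^2}\les(\sigma'\sigma\mu/\la)^{1/2}\|f\|_{L^2}\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
Fix $(\tau,\xi)$. By Cauchy--Schwarz in the convolution $\hat f*\hat g$, it
suffices to show that the points
$(\tau_1,\xi_1)\in\operatorname{supp}\hat f$ with
$(\tau-\tau_1,\xi-\xi_1)\in\operatorname{supp}\hat g$ form a set of measure
$\les\sigma'\sigma\mu/\la$. For each $\xi_1$, the variable $\tau_1$ lies in
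an interval of length $\les\min(\sigma',\sigma)$. Moreover
\[
2|\xi_1-\xi/2|^2+\xi^2/2=\xi_1^2+(\xi-\xi_1)^2
=\tau+O(\max(\sigma',\sigma)),
\]
so $\xi_1$ lies in an annulus or disc about $\xi/2$ of area
$\les\max(\sigma',\sigma)$. This is enough if $\mu\approx\la$. If
$\mu\ll\la$, then $|\xi|\approx\la$, and the condition $|\xi_1|\les\mu$
confines $\xi_1$ to a sector with vertex $\xi/2$ and angle $\les\mu/\la$.
\end{proof}

\subsection{Bilinear estimates on dyadic regions}
The next proposition is the main step of the paper.

\begin{proposition}\label{key}
Let $u,v$ have frequencies $\mu\le\la$ and be supported in $J\times\R^2$,
and let $\rho$ be a $\la$-cutoff. Then
\[
\frac\la\mu\|\rho uv\|_{N_\la}+\Big(\frac\la\mu\Big)^{1/2}\|\rho uv\|_{L^2}
\les\log^2(2\mu)\,\|u\|_{\D E_\mu}\|v\|_{\la,\rho}.
\]
\end{proposition}

\begin{proof}
Normalize both norms on the right to be $1$, and put
\[
\kappa=\la/\mu,\qquad\chi_y=\chi_{\mu,y},\qquad a(y)=\|u\|_{\mu,\chi_y}>0 .
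\]
By \eqref{chi} and the normalization,
\begin{equation}\label{a}
a(x)\le(1+|x-y|/\mu)^3a(y),\qquad\int_\ell a\le\mu\quad\text{for every line }\ell .
\end{equation}
Hence $a\les1$, and \emph{the weight $\kappa a$ is $\la$-admissible}. Both
assertions will therefore follow from
\begin{equation}\label{goal}
\|a^{-1/2}\rho uv\|_{L^2}\les\kappa^{-1/2}\log^2(2\mu).
\end{equation}

We decompose both factors in modulation. For $u$, Proposition \ref{mod}
gives
\begin{equation}\label{usum}
\sum_{\sigma'}\sigma'^{1/2}\|\chi_yM_{\sigma'}u\|_{L^2}\les\log(2\mu)\,a(y).
\end{equation}
For $v$ we write $\rho v=\sum_{\sigma\ge\kappa}g_\sigma$, where
$g_\kappa=\rho M_{\le\kappa}v$ and $g_\sigma=\rho M_\sigma v$ for
$\sigma>\kappa$. We claim that
\begin{equation}\label{vsum}
\sum_{\sigma\ge\kappa}\sigma^{1/2}\|a^{1/2}g_\sigma\|_{L^2}\les\log(2\mu).
\end{equation}
By Proposition \ref{mod} and $a\les1$, the terms with $\sigma>\kappa$ add up
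to $O(1+\log(\la/\kappa))$, and $\la/\kappa=\mu$. For the remaining term we
also use Proposition \ref{smooth} with $w=\kappa a$:
\[
\|a^{1/2}g_\kappa\|_{L^2}\les\|a^{1/2}\rho v\|_{L^2}
+\sum_{\sigma>\kappa}\|g_\sigma\|_{L^2}\les\kappa^{-1/2}.
\]
This proves \eqref{vsum}.

Multiplication by $\chi_y$ or $\rho$ moves $\xi$ by at most $1/\mu$. It
therefore changes $\tau-\xi^2$ by $O(1)$ at frequency $\mu$, and by
$O(\kappa)$ at frequency $\la$. So $\chi_yM_{\sigma'}u$ and
$\chi_yg_\sigma$ have frequencies $\mu$ and $\la$, and modulations
$\les\sigma'$ and $\les\sigma$. Lemma \ref{bourgain} and \eqref{usum} give
\[
\|\chi_y^2ug_\sigma\|_{L^2}\les
\kappa^{-1/2}\log(2\mu)\,a(y)\,\sigma^{1/2}\|\chi_yg_\sigma\|_{L^2}.
\]
Square this, divide by $\mu^2a(y)$ and integrate in $y$. By \eqref{chi} and
\eqref{a},
\[
\mu^{-2}\int\frac{\chi_y(x)^4}{a(y)}\,dy\gtrsim\frac1{a(x)},\qquad
\mu^{-2}\int a(y)\chi_y(x)^2\,dy\les a(x).
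\]
The result is
\[
\|a^{-1/2}ug_\sigma\|_{L^2}\les
\kappa^{-1/2}\log(2\mu)\,\sigma^{1/2}\|a^{1/2}g_\sigma\|_{L^2}.
\]
Summing in $\sigma$ with \eqref{vsum} we obtain \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{bil}}
Let $\|u\|_{\D E^s}=\|v\|_{\D E^s}=1$ and $2\e=s-s_c-1$. Put
$c_\la=\la^s(\|u_\la\|_{\D E_\la}+\|v_\la\|_{\D E_\la})$, so that
$\|c\|_{\ell^2}\le2$. Write $B(u,v)=\sum_{\mu\le\la}B_{\mu\la}$, where
\[
B_{\mu\la}=B(u_\mu,v_\la)+B(u_\la,v_\mu)\quad(\mu<\la),\qquad
B_{\la\la}=B(u_\la,v_\la).
\]
The left side in Proposition \ref{key} depends only on $|uv|$, so the
proposition applies to each monomial of $B_{\mu\la}$, with or without
conjugates. The derivatives cost at most $\mu^{s_c}\la$. Take
$\rho=\chi_{\la,y}$ and apply $[\,\cdot\,]_\la$. Since
$\mu^{1+s_c-s}\log^2(2\mu)\les\mu^{-\e}$, we get
\begin{equation}\label{dyadic}
\|B_{\mu\la}\|_{\D_\la N_\la}+(\mu/\la)^{1/2}\|B_{\mu\la}\|_{\D_\la L^2}
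\les\mu^{-\e}\la^{-s}c_\la .
\end{equation}
In particular the series converges in $L^2$.

If $S_\nu B_{\mu\la}\ne0$, then $\nu\les\la$, and either $\nu\approx\la$ or
$\mu\approx\la$. In the first case we use the first term of \eqref{dyadic}.
In the second case we use the second term and \eqref{NL2}. By \eqref{scale},
in both cases
\[
\|S_\nu B_{\mu\la}\|_{\D_\nu N_\nu}\les(\la/\nu)\,\mu^{-\e}\la^{-s}c_\la .
\]
Hence
$\nu^s\|S_\nu B(u,v)\|_{\D_\nu N_\nu}\les\sum_{\la\gtrsim\nu}(\nu/\la)^{s-1}c_\la$.
As $s>1$, the right side is bounded in $\ell^2_\nu$ by Young's inequality.
\qed

\section{Uniqueness}\label{unique}

Let $2<p<\infty$ and $\frac1p+\frac1q=\frac12$. We use two known results.
The Strichartz estimate \cite{KT} states that
$\|U(t)f\|_{L^p_tL^q_x}\les\|f\|_{L^2(\R^2)}$. The Christ--Kiselev lemma
\cite{CK} concerns an operator $F\mapsto\int_IK(t,t')F(t')\,dt'$, where
$K(t,t'):X_1\to X_2$ is a strongly continuous family of operators between
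Banach spaces. If this operator is bounded from $L^2(I;X_1)$ to
$L^p(I;X_2)$, then restricting the integral to $t'<t$ increases its norm by
at most a factor $C_p$.

Let $u$ be the solution of section \ref{fixed}, and let
$\tilde u\in C([0,T];H^s)$ be any solution with the same data. Put $V=u$ if
$s_c=0$ and $V=(u,\nabla u)$ if $s_c=1$, and define $\tilde V$ likewise. Both
belong to $C([0,T];H^r)$ with $r=s-s_c>1$. Both solve a system $LV=B'(V,V)$,
where the components of $B'(V,W)$ are linear combinations of
$V_j^\pm\partial^\beta W_k^\pm$ with $|\beta|\le1$. So $W=\tilde V-V$
satisfies
\[
LW=B'(V,W)+B'(W,\tilde V)\in L^\infty([0,T];L^2).
\]
Note that the coefficient of $\nabla W$ involves only the good solution $V$.

Suppose that $W(t_0)=0$, and let $I=[t_0,t_0+h]\cap[0,T]$. Put
\[
F=1_ILW,\qquad A^2=\sum_\la\|F_\la\|_{N_\la}^2 .
\]
Then $A<\infty$ by \eqref{NL2}. We redefine $W$ outside $I$ so that $LW=F$
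on $\R$ and $W(0)=0$.

Fix $p>2$ with $1-\frac2p<r-1$. By Proposition \ref{smooth},
$\|\int_IU(-t')G(t')\,dt'\|_{L^2}\les\|w^{-1/2}G\|_{L^2}$ for $G$ of
frequency $\la$ and $\la$-admissible $w$. We apply the two results above
with $K=U(t-t')$, with $X_2=L^q$, and with $X_1$ the functions of frequency
$\la$ in $L^2(w^{-1}dx)$. They give
$\|W_\la\|_{L^p(I;L^q)}\les\|F_\la\|_{N_\la}$. By the Littlewood--Paley
inequality, $\|W\|_{L^p(I;L^q)}\les A$.

Now split
\[
F=\sum_\la H^{(\la)}+R,\qquad H^{(\la)}=1_I\sum_{\mu\le\la/8}B'(V_\mu,W_\la).
\]
The function $H^{(\la)}$ has frequency $\la$. Proposition \ref{key} with
$\rho=1$, applied to $\eta V_\mu$ and $\eta\partial^\beta W_\la$, gives
\[
\|H^{(\la)}\|_{N_\la}\les\sum_\mu\mu^{1-r}\log^2(2\mu)\,\delta\,
\|F_\la\|_{N_\la}\les\delta\|F_\la\|_{N_\la}.
\]
The remainder is
$R=1_IB'(W,\tilde V)+1_I\sum_{\la<8\mu}B'(V_\mu,W_\la)$. By the H\"older,
Sobolev and Bernstein inequalities,
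\[
\|R\|_{L^2}\les h^{\frac12-\frac1p}A\Big(\|\tilde V\|_{L^\infty W^{1,p}}
+\sum_\mu\mu\|V_\mu\|_{L^\infty L^p}\Big)\les h^{\frac12-\frac1p}A\Lambda,
\]
where $\Lambda$ is the sum of the norms of $V$ and $\tilde V$ in
$C([0,T];H^r)$. With \eqref{NL2} we conclude that
\[
A\le C\big(\delta+h^{\frac12-\frac1p}\Lambda\big)A,
\]
with $C$ independent of $\tilde u$, $t_0$ and $h$. If $C\delta\le\frac12$ and
$h$ is small in terms of $\Lambda$, then $A=0$, and so $W=0$ on $I$.
Starting from $t_0=0$, finitely many steps give $\tilde u=u$ on $[0,T]$.

\section{Estimates involving the $Z$ spaces}\label{Z}

It remains to prove the assertions of Theorem \ref{main} about
$\D Z^{s,5}$. We first restate the definition from \cite{Be2} in our
notation.

Let $\Pi_\la$ have symbol $\varphi_\la((\tau^2+|\xi|^4)^{1/4})$. (In
\cite{Be2} the parabolic length is written $(|\tau|+\xi^2)^{1/2}$. We take
its smooth equivalent, since the weight $\jb t^5$ below presupposes symbols
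that are smooth across $\tau=0$.) The operator
$\Gamma=\sum_\la\Pi_\la M_{\le\la}$ localizes at distance $\les1$ from the
paraboloid. Let $(\phi_\omega)_{\omega\in\Xi}$ be the partition of unity of
\cite{Be2}. We only need that $\Xi\subset\R^2$ is $1$-separated and that the
$\phi_\omega$ are uniformly smooth and supported within distance $O(1)$ of
$\omega$. For $j\in\Z^2$, $l\in\Z$ and $\Omega\subset\R^2$ put
\begin{gather*}
T_\omega^{j,l}=\{(t,x-2t\omega):\ t\in[l,l+1],\
x\in j+[-\tfrac12,\tfrac12]^2\},\\
\|g\|_{Y(\Omega)}^2=\sum_{\omega,j,l}
\|\jb t^51_\Omega\,\phi_\omega(D)g\|_{L^\infty_tL^2_x(T_\omega^{j,l})}^2 .
\end{gather*}
Then $\|f\|_{\D Z^{s,5}}^2\approx\sum_\la\la^{2s}(X_\la(f)+Y_\la(f))^2$,
where
\begin{align*}
X_\la(f)&=\sum_\sigma\sigma^{1/2}\|M_\sigma\Pi_\la(1-\Gamma)f\|_{\D_\la L^2}
+\sup_\sigma\sigma^{1/2}\|M_\sigma\Pi_\la\Gamma f\|_{\D_\la L^2},\\
Y_\la(f)&=\sup_\ell\sum_{Q\cap\ell\ne\emptyset}\|\Pi_\la\Gamma f\|_{Y(Q)}
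+\|\Pi_\la\Gamma f\|_{Y(\R^2)},
\end{align*}
and the squares $Q$ have side $\la$.

The linear estimates already control this norm, except in the region
$|\tau|\gg\xi^2$. To measure that region, let $\Theta_\la$ have symbol
$1-\varphi(16\tau/\la^2)$, and set
\[
e_\la(f)=\|\Theta_\la S_{\le\la/16}f\|_{\D_\la L^2},\qquad\la\ge16 .
\]
In the rest of the section $\|\cdot\|$ denotes the norm of $\D E^s$.

\subsection{Estimates near the paraboloid}

\begin{proposition}\label{embed}
If $f$ is supported in $J\times\R^2$, then
\[
\|f\|_{\D Z^{s,5}}\les\|f\|+\sup_{\la\ge16}\la^{s+3/2}e_\la(f).
\]
\end{proposition}

\begin{proof}
We have
$\Pi_\la f=\sum_{\nu\approx\la}\Pi_\la f_\nu+\Pi_\la\Theta_\la S_{\le\la/16}f$,
where we split off the last term only for $\la\ge64$. That term is supported
where $|\tau-\xi^2|\approx\la^2$ and is annihilated by $\Gamma$. By
\eqref{mult} it contributes $O(\la e_\la(f))$ to $X_\la(f)$, which is
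acceptable. So it suffices to show that
\[
X_\la(f_\nu)+Y_\la(f_\nu)\les\|f_\nu\|_{\D E_\nu},\qquad\nu\approx\la .
\]
For $X_\la$ this follows from Proposition \ref{mod}, because \eqref{mult}
applies to $\Pi_\la$ and $\Pi_\la\Gamma$, and $M_\sigma\Pi_\la(1-\Gamma)=0$
unless $\sigma\gtrsim\la$.

For $Y_\la$, let $m$ be the symbol of $\phi_\omega(D)\Pi_\la\Gamma$. We may
assume $|\omega|\les\la$. If $|\xi-\omega|\le1$, then
$g:=m(D)f_\nu=m(D)f_\nu^\xi$ by the choice of $\phi$. The functions
\[
(\tau',\zeta)\mapsto m(\xi^2+2\xi\cdot\zeta+\la\tau',\,\xi+\zeta)
\]
form a bounded set in $C_c^\infty(\R^3)$. So the kernel of $m(D)$ is
$O(\la\jb{\la t}^{-n}k(x+2t\xi))$ for every $n$, where $k(x)=\jb x^{-6}$ as
before. Since $f$ vanishes for $t\notin J$, it follows that, for every $n$,
\[
|g(t,x-2t\xi)|\les\jb t^{-n}(k*_xf_\nu^*)(x,\xi).
\]
Replacing $\xi$ by $\omega$ on the left costs a factor $\jb t^6$. Also
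$1_Q(x-2t\omega)\les\jb t^3\rho(x)$ for $\rho=\chi_{\nu,y_Q}$. Taking $n=15$
we get
\[
\jb t^5|(1_Qg)(t,x-2t\omega)|\les\jb t^{-1}\rho(x)(k*_xf_\nu^*)(x,\xi).
\]
Hence, by \eqref{conv},
\[
\sum_{j,l}\|\jb t^51_Qg\|_{L^\infty_tL^2_x(T_\omega^{j,l})}^2
\les\|\rho f_\nu^*(\cdot,\xi)\|_{L^2_x}^2 .
\]
Average over $|\xi-\omega|\le1$, sum in $\omega$ and apply Proposition
\ref{smooth}. This gives
$\|\Pi_\la\Gamma f_\nu\|_{Y(Q)}\les\|f_\nu\|_{\nu,\chi_{\nu,y_Q}}$. Since
$\|\cdot\|_{Y(\R^2)}^2\le\sum_Q\|\cdot\|_{Y(Q)}^2$, we finish by applying
$|\cdot|_\la$.
\end{proof}

\subsection{Estimates away from the paraboloid}
In the remaining region $L$ is elliptic, and we use the equation.

\begin{proposition}\label{elliptic}
Let $u,v$ satisfy the equation in \eqref{trunc}, with $\|u\|,\|v\|\le1$. For
every real $\theta\in C_c^\infty(\R)$,
\[
e_\la(\theta(u-v))\le C_\theta\,\la^{-s-3/2}\|u-v\|.
\]
\end{proposition}

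\begin{proof}
Let $f,g$ have bounded support in time. By \eqref{scale} and Proposition
\ref{smooth}, $e_\la(f)\les\la^2\|f\|$. We claim that for $\la\ge64$
\begin{align}
e_\la(f)&\les\la^{-2}e_\la(Lf),\label{e1}\\
e_\la(B(f,g))&\les\la^{1/2-s}\|f\|\|g\|
+\la\,e_{\la/4}(f)\|g\|+\la\|f\|\,e_{\la/4}(g).\label{e2}
\end{align}
The first bound is \eqref{mult} for the symbol $\la^2/(\xi^2-\tau)$,
restricted to $|\tau|\ge\la^2/16$ and cut off smoothly between
$|\xi|=\la/8$ and $|\xi|=\la/6$.

For the second, normalize $\|f\|=\|g\|=1$ and write
$f^\flat=S_{\le\la/64}f$, $g^\flat=S_{\le\la/64}g$. Then
$B(f,g)-B(f^\flat,g^\flat)$ is the sum of the dyadic pieces $B_{\mu\nu}$
with $\mu\le\nu$ and $\nu>\la/64$. Those not annihilated by $S_{\le\la/16}$
have $\nu\approx\la$ or $\mu\approx\nu$, and so $\nu/\mu\les\la$. By
\eqref{dyadic} and \eqref{scale} they contribute
\[
\les\sum_{\nu>\la/64}\ \sum_\mu(\nu/\la)\,\la^{1/2}\mu^{-\e}\nu^{-s}
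\les\la^{1/2-s}.
\]
Next let $\Theta=\Theta_{\la/4}$. The symbol of $1-\Theta$ is supported in
$|\tau|\le\la^2/128$, while that of $\Theta_\la$ vanishes for
$|\tau|\le\la^2/16$. Therefore
\[
\Theta_\la B(f^\flat,g^\flat)=\Theta_\la B(\Theta f^\flat,g^\flat)
+\Theta_\la B((1-\Theta)f^\flat,\Theta g^\flat).
\]
We measure $\Theta f^\flat$ and $\Theta g^\flat$ in $\D_\la L^2$, where their
norms are comparable to $e_{\la/4}(f)$ and $e_{\la/4}(g)$. The other factors
are bounded in $L^\infty_tW^{s_c,\infty}_x$, by Theorem \ref{lin} and the
Sobolev embedding. This leaves at most one derivative in each monomial, and
it costs a factor $\la$. Thus \eqref{e2} holds.

The difference $d=u-v$ satisfies
\[
L(\theta d)=B(\theta\eta d,\eta u)+B(\theta\eta v,\eta d)+i\theta'd .
\]
Suppose that $e_\la(\theta d)\le C_\theta\la^{-r}\|d\|$ for all $\theta$,
all $\la\ge16$ and all pairs $u,v$ as in the statement. We know this for
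$r=-2$. Since $0$ is a solution, the hypothesis also bounds
$e_\la(\eta u)$ and $e_\la(\theta\eta v)$ by a multiple of $\la^{-r}$. Then
\eqref{e1} and \eqref{e2} give
\[
e_\la(\theta d)\le C_\theta'\big(\la^{-s-3/2}+\la^{-r-1}\big)\|d\|,
\]
the cases $\la<64$ being trivial. So $r$ may be replaced by
$\min(r+1,s+\frac32)$, and finitely many steps complete the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $u,v$ be the solutions of section \ref{fixed} with data $u_0,v_0$.
Propositions \ref{embed} and \ref{elliptic}, together with \eqref{lip}, give
\[
\|\eta u-\eta v\|_{\D Z^{s,5}}\les\|u_0-v_0\|_{\D H^s}.
\]
Taking $v_0=0$ shows that the extension $\eta u$ of $u|_{[0,T]}$ belongs to
$\D Z^{s,5}$. Existence and Lipschitz dependence in $C([0,T];\D H^s)$ were
proved in section \ref{fixed}, and uniqueness in section \ref{unique}. \qed

\end{document}
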